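# Exact contrastive learning in non-reciprocal dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that gradient descent by a local contrastive rule requires neither reciprocity nor time-reversal symmetry. Stern *et al.* argued that no scalable process can follow the gradient once this symmetry is broken, and proposed an approximate supervisor instead. We construct a fixed cycle of nearest-neighbor pulses, determined by the wiring graph alone, under which small perturbations of any network evolve with the transposed Jacobian. If each node also replays its own free trajectory, a supervisor who nudges only the outputs recovers the gradient for any smooth dynamics and any task duration. At bounded degree, our error bound is independent of system size. The least gain with which any linear scheme can perform the transposition is one plus the spectral radius of the graph, and our pulses attain it on every regular graph. We also prove that scalable gradient descent is impossible in general if no signal may travel against the couplings.

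## I. Introduction

Neural circuits, biochemical pathways and ecosystems dissipate energy, operate far from steady state, and have components that act on one another asymmetrically. Many engineered networks share these features. Training such a system without a model requires a physical process that tells each adjustable element how it has contributed to an error made elsewhere, and later.

Contrastive learning supplies such a process at equilibrium. Each element compares a free state with a state nudged toward the desired output [1–3], and for small nudges this can give the exact cost gradient [1]. Exact extensions to trajectories exist for time-reversible dynamics [4,5] and for linear reciprocal networks with damping [6,7].

Stern, Frim, Candás, Liu and Balasubramanian [8] formulated a contrastive rule for arbitrary ordinary differential equations (ODEs). It descends the gradient if a supervisor computes and imposes a nudge on every node. They concluded that broken time-reversal symmetry rules out scalable gradient descent in principle. They therefore asked only for Probably Approximately Right (PAR) supervision, meaning positive alignment with the gradient on average. For their output-only "forward supervisor" they derived this property at short times and observed it numerically in five families of models.

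Other work obtains exact gradients for particular non-reciprocal systems. Bösch *et al.* [6] require a known, constant transformation between the linearized dynamics and its transpose, and for nonlinear trajectories also a time-reversal mirror. Related transformations have been used in linear wave networks [9,10] and in $\mathcal{PT}$-symmetric systems [11]. No fixed transformation transposes all networks, because conjugation preserves the order of a matrix product and transposition reverses it. Scurria *et al.* [12] treat general non-conservative forces at stationary states by adding a corrective force built from the Jacobian, and leave its physical mechanism open. One can also estimate the couplings [13–15] and then run a separate backward computation.

Here we remove the symmetry requirements without estimating any coupling. The key observation is that an *average* of simple local transformations transposes every network on a given graph. We keep the learning rule of Ref. [8], and our supervisor acts only on outputs. We add two local resources: each node records its own free trajectory, and neighboring nodes undergo a fixed cycle of linear pulses. We bound the error of this process, determine the optimal gain, and show that some action against the direction of the couplings is necessary.

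The method borrows from magnetic resonance. Pulse averaging goes back to the spin echo and average Hamiltonian theory [16,17]. Schedules built from Hadamard matrices and graph colorings appear in Refs. [18,19], and spectral bounds on simulation overhead in Ref. [20]. Odake *et al.* [21] transpose unknown quantum Hamiltonians using an auxiliary qubit. To our knowledge, the local transposition identity below, its optimality on a graph, and its use for learning are new.

## II. Echo contrastive learning

Following Ref. [8], consider $N$ physical degrees of freedom (DOFs) $\vec x$, tunable DOFs $\vec w$, and a cost:

$$
\dot{\vec x}^F=\vec F(\vec x^F,\vec w,t),\qquad C=\int_0^T dt\,c(\vec x^F(t),t). \tag{1}
$$

The initial condition is fixed, the inputs are included in $\vec F$, and $c$ depends only on the output nodes. We take $\vec F$ to be continuously differentiable in $\vec x$ and $\vec w$, and piecewise continuous in $t$.

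The *wiring graph* $G$ joins distinct nodes, $a\sim b$, if $F_a$ depends on $x_b$ or $F_b$ depends on $x_a$. We take $G$ to be connected, with degrees $Z_a$ and maximum degree $Z\ge1$. A matrix *lives on* $G$ if its $(a,b)$ entry vanishes unless $a=b$ or $a\sim b$. Vector norms are Euclidean and matrix norms are operator norms.

We call a process *scalable* if the supervisor reads and nudges only the outputs, and if neither the duration of an update nor the work per node grows with $N$.

### A. The local rule and the gradient supervisor

Along the free trajectory, define

$$
J(t)=\frac{\partial\vec F}{\partial\vec x},\qquad B(t)=\frac{\partial\vec F}{\partial\vec w},\qquad \vec e(t)=\frac{\partial c}{\partial\vec x}.
$$

The Jacobian $J$ lives on $G$. The signal matrix solves $\partial_tS(t,t')=J(t)S(t,t')$ with $S(t',t')=I$. Since $d\vec x^F(t)/d\vec w=\int_0^t dt'\,S(t,t')B(t')$, the gradient is

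$$
\vec\nabla_wC=\int_0^Tdt'\,B(t')^{\mathsf T}\vec r(t'),\qquad 
\vec r(t')=\int_{t'}^Tdt\,S(t,t')^{\mathsf T}\vec e(t). \tag{2}
$$

The local rule of Ref. [8] compares $\vec x^F$ with a clamped trajectory $\vec x^C$:

$$
\Delta\vec w=\frac{\alpha}{\eta}\int_0^Tdt\,B(t)^{\mathsf T}\big[\vec x^C(t)-\vec x^F(t)\big]. \tag{3}
$$

Here $\alpha$ is the learning rate and $\eta$ is the nudge amplitude. The rule gives $\Delta\vec w=-\alpha\vec\nabla_wC$ when $\vec x^C=\vec x^F-\eta\vec r$. The "gradient supervisor" of Ref. [8] computes this trajectory and imposes it on all nodes.

We want the network to generate it. Because $-\dot{\vec r}=J^{\mathsf T}\vec r+\vec e$, the network must encounter the Jacobians in reverse order, and each must be transposed. A local record solves the first problem, as in reverse-mode differentiation [22] and the trajectory compensation discussed in Ref. [6]. The second problem is the one specific to non-reciprocity.

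### B. A local pulse

Give each node a sign $D_a=\pm1$ and each edge a sign $\xi_{ab}=\xi_{ba}=\pm1$. A *pulse* $M$ acts on the deviation $\vec\delta$ from the free trajectory by

$$
(M\vec\delta)_b=
\begin{cases}
\delta_b, & D_b=+1,\\[4pt]
-\delta_b+2\displaystyle\sum_{a\sim b,\;D_a=+1}\xi_{ab}\,\delta_a, & D_b=-1.
\end{cases} \tag{4}
$$

Positive nodes are left alone. Each negative node is reflected about a signed sum of its positive neighbors. A second application undoes the reflection, so $M^2=I$. All absolute row and column sums of $M$ are at most $1+2Z$, so

$$
\|M\|\le\mu\equiv1+2Z .
$$

Suppose we apply a pulse, let the network evolve briefly, and apply the same pulse again. A small deviation then evolves with the generator $MJM$. A rapid cycle of such echoes produces the average of these generators.

**Theorem 1 (transposition).** *For every $G$ there is a list of $m\le8Z^2(Z+1)$ pulses, depending only on $G$, such that every matrix $X$ living on $G$ satisfies*

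$$
\frac1m\sum_{k=1}^mM_kXM_k=X^{\mathsf T}. \tag{5}
$$

*Moreover,*

$$
\frac1m\sum_kM_k^{\mathsf T}M_k=\frac1m\sum_kM_kM_k^{\mathsf T}=\operatorname{diag}(1+Z_a). \tag{6}
$$

The proof is in Appendix A. To see the mechanism, let $a$ be positive and its neighbor $b$ negative. The first pulse places $2\xi_{ab}\delta_a$ on node $b$. The physical coupling $J_{ab}$ carries this signal to $a$, and the second pulse returns it to $b$ with another factor $2\xi_{ab}$. Node $b$ thus receives $4J_{ab}\delta_a$, which is four times the transposed coupling. This arrangement of signs occurs a quarter of the time, and all other off-diagonal terms average to zero.

### C. The echo protocol

Divide $[0,T]$ into $n$ cycles of duration $\tau$, with boundaries $t_j=j\tau$. Divide each cycle into $m$ segments of duration $h=\tau/m$, one for each pulse in Theorem 1.

During the free run, every node records its own value at the segment boundaries. The clamped run starts from $\vec x^C(T)=\vec x^F(T)$ and visits the segments from last to first. For the segment $[t,t+h]$, with pulse $M$, it takes three steps:

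1. Apply $M$ to the deviation from $\vec x^F(t+h)$, and shift each node by its recorded difference $x_a^F(t)-x_a^F(t+h)$.
2. Let the network evolve for a time $h$ with the inputs of that segment.
3. Repeat step 1.

Let $\Phi_t$ be the flow of Eq. (1) across the segment. The deviation $\vec\delta=\vec x^C-\vec x^F$ then obeys

$$
\vec\delta(t)=M\Big[\Phi_t\big(\vec x^F(t)+M\vec\delta(t+h)\big)-\vec x^F(t+h)\Big]. \tag{7}
$$

When a cycle finishes at $t_j$, the supervisor displaces the outputs by $-\eta\tau\,\vec e(t_j)$. The tunable DOFs then accumulate one sample of Eq. (3). The update, applied at the end of the run, is

$$
\Delta\vec w=\frac{\alpha\tau}{\eta}\sum_{j=0}^{n-1}B(t_j)^{\mathsf T}\big[\vec x^C(t_j)-\vec x^F(t_j)\big]. \tag{8}
$$

The network always runs forward in time under its own dynamics, for a total of $2T$ per update. The pulses have entries $0,\pm1,\pm2$ and stay the same throughout training.

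To state the accuracy, choose positive constants $\Lambda,\ell,\beta,E,\Theta$, with $\Lambda\Theta\ge1$, such that:

- **(H1)** Within distance $\ell$ of $\vec x^F(t)$, the matrix $\partial\vec F/\partial\vec x$ has norm at most $\Lambda$ and is Lipschitz in $\vec x$ with constant $\Lambda/\ell$.
- **(H2)** $\|B\|\le\beta$ and $|\vec e|\le E$. The functions $J$, $B$, $\vec e$ are Lipschitz in $t$ with constants $\Lambda^2$, $\Lambda\beta$, $\Lambda E$.
- **(H3)** $\int_{t'}^Tdt\,\|S(t,t')\|\le\Theta$ for all $t'\in[0,T]$.

Thus $\Lambda$ is the fastest rate, $\ell$ is the scale of the nonlinearity, and $\Theta$ is a memory time. Stability is not assumed, since $\Theta=e^{\Lambda T}/\Lambda$ is always admissible.

**Theorem 2 (exact gradient).** *Suppose that*

$$
\varepsilon\equiv5\Lambda\Theta\left(\mu^4\Lambda\tau+\mu^3\,\frac{\eta E\Theta}{\ell}\right)\le1. \tag{9}
$$

*Then the echo protocol satisfies*

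$$
\big|\vec x^C(t_j)-\vec x^F(t_j)+\eta\,\vec r(t_j)\big|\le\varepsilon\,\eta E\Theta\quad\text{for all }j, \tag{10}
$$

$$
\big|\Delta\vec w/\alpha+\vec\nabla_wC\big|\le2\varepsilon\,\beta E\Theta T. \tag{11}
$$

The proof is in Appendix B. Equation (10) says that the network reproduces the trajectory of the gradient supervisor. In Eq. (11), the factor $\beta E\Theta T$ is the bound on $|\vec\nabla_wC|$ that follows from Eq. (2). The update is therefore exact as $\eta,\tau\to0$, and $N$ does not appear in the error.

### D. The price of non-reciprocity

The pulses amplify the deviation, and they also amplify noise. We now find the least amplification needed.

Consider a general *linear scheme*. For a time $p_k$ per unit of trajectory time, it loads a signal $\vec v$ into the network as the deviation $U_k\vec v$ and reads the response back through a matrix $V_k$. The real $N\times N$ matrices $U_k,V_k$ may be nonlocal, but they do not depend on the couplings or the task. The averaged generator is

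$$
\mathcal L(J)=\sum_kp_kV_kJU_k .
$$

This class includes every closed cycle of invertible linear pulses, for which $V_k=U_k^{-1}$. It also includes schemes that hold $\vec v$ in separate registers, use several copies of the network, or run more slowly.

To give exact gradients for all networks on $G$, a scheme must satisfy $\mathcal L(X)=X^{\mathsf T}$ for every $X$ living on $G$. Indeed, take $\vec F=X\vec x+\vec w$ and $c=x_O$. The gradient is $\int_0^Tdt\,(T-t)\exp(tX^{\mathsf T})\vec e$, and the scheme returns the same expression with $\mathcal L(X)$ in place of $X^{\mathsf T}$. Comparing the $T^3$ terms for each choice of output node $O$ gives the claim.

Define the *gain* of a scheme as

$$
\Gamma=\Big\|\sum_kp_kU_k^{\mathsf T}U_k\Big\|^{1/2}\,\Big\|\sum_kp_kV_kV_k^{\mathsf T}\Big\|^{1/2}. \tag{12}
$$

The first matrix gives the time-integrated squared displacement needed to carry a signal. The second is the covariance with which unit white noise at the nodes enters that signal. A reciprocal network needs no pulses and has $\Gamma=1$. Rescaling the signal or slowing the scheme leaves $\Gamma$ unchanged.

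**Theorem 3 (optimal gain).** *Let $\rho$ be the largest eigenvalue of the adjacency matrix of $G$. Among linear schemes that transpose every matrix living on $G$,*

$$
\min\Gamma=1+\rho. \tag{13}
$$

*The pulses of Theorem 1 have $\Gamma=1+Z$, so they are optimal on every regular graph.*

The proof is in Appendix C. On irregular graphs, the minimum is attained by a nearest-neighbor scheme with one register per node.

Lossless pulses, represented by orthogonal matrices, can never suffice. For them, $\mathcal L(I)=I$ forces $\sum_kp_k=1$ and hence $\Gamma=1$. The gain required is set by connectivity: it is $5$ on a periodic square lattice, however large, and $N$ on a fully connected network.

## III. Demonstrations

We apply these results analytically to (A) a non-reciprocal pair, (B) two nonlinear models from Ref. [8], and (C) a directed tree.

### A. A non-reciprocal pair

Take

$$
\dot x_1=-x_1+x_2,\qquad\dot x_2=-x_2-x_1+w,\qquad c=\tfrac12(x_1-1)^2,
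$$

with $\vec x(0)=0$ and $w=0$. Then $\vec e=(-1,0)^{\mathsf T}$ and $S_{12}(t,0)=-S_{21}(t,0)=e^{-t}\sin t$. Equation (2) gives $dC/dw=-g(T)$, where

$$
g(T)=\int_0^Tdt\,(T-t)e^{-t}\sin t=\tfrac12\big(T-1+e^{-T}\cos T\big).
$$

This is positive for all $T>0$, because $g(0)=0$ and $2g'=1-e^{-T}(\sin T+\cos T)>0$.

The forward supervisor of Ref. [8] sends its nudge through $S_{21}$ instead of $S_{12}$. It yields $\Delta w=-\alpha g(T)$, which is gradient *ascent* at every duration.

The echo cycle has eight pulses. Four are $\pm I$, and the others are

$$
\begin{pmatrix}1&0\\ \pm2&-1\end{pmatrix},\qquad\begin{pmatrix}-1&\pm2\\0&1\end{pmatrix}.
$$

By Theorem 2, it yields $\Delta w=+\alpha g(T)+O(\tau)$.

### B. Kuramoto and leaky integrate-and-fire networks

A matrix living on $G$ with entries bounded by $\kappa$ has norm at most $(Z+1)\kappa$. A similar bound holds for $B$ when each tunable DOF belongs to a node or an edge. For a fixed number of outputs, the constants in (H1)–(H3) therefore follow from $Z$, $T$, and bounds on individual velocities and derivatives.

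For Kuramoto oscillators, $\dot\theta_a=\omega_a+\sum_bK_{ab}\sin(\theta_b-\theta_a)$, all these quantities are bounded once the frequencies, inputs and couplings are bounded. At fixed $Z$ and $T$, one choice of $\tau$ and $\eta$ thus gives the same error bound for every $N$. No relation between $K_{ab}$ and $K_{ba}$ is needed.

The same holds for the neuronal model $\dot x_a=\sum_bW_{ab}\phi(x_b)-\lambda_ax_a$, with logistic $\phi$ and bounded parameters, inputs and initial values. Suppose also that $|W_{ab}|\le W_0$ and

$$
\lambda_*\equiv\min_a\lambda_a-(Z+1)W_0/4>0 .
$$

Since $0<\phi'\le1/4$, we have $\|S(t,t')\|\le e^{-\lambda_*(t-t')}$. We may then take $\Theta=1/\lambda_*$, which is independent of $T$ as well as $N$.

### C. A directed tree

Consider a binary tree of depth $d$, with $L=2^d$ leaves, $N=2L-1$ nodes, and the output $O$ at the root:

$$
\dot x_a=-x_a+\frac1{\sqrt2}\sum_{b\text{ child of }a}\zeta_bx_b\quad\text{(interior)},\qquad
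\dot x_b=-x_b+w_b\quad\text{(leaves)}. \tag{14}
$$

The signs $\zeta_b=\pm1$ are fixed, and the leaf biases are tunable. Take $\vec x(0)=0$, $\vec w=0$, $c=\frac12(x_O-1)^2$ and $T=2(d+1)$. Let $\sigma_b$ be the product of the signs on the path from leaf $b$ to the root. Then

$$
\frac{\partial C}{\partial w_b}=-\frac{\sigma_b}{\sqrt L}\int_0^Tdt\,(T-t)\frac{t^de^{-t}}{d!}. \tag{15}
$$

Extending the integral to infinity can only lower it, so $|\vec\nabla_wC|\ge T-(d+1)=T/2$.

The nonzero rows of $J+I$ are orthonormal, so $\|J\|\le2$ and $\|S\|\le1$. Theorem 2 applies with $Z\le3$, $\Lambda=2$, $\Theta=T$, $\beta=E=1$ and $\ell\to\infty$. The relative error in the gradient is at most $4\varepsilon T=O(T^2\tau)$.

Any fixed relative accuracy therefore takes $O(T^3)=O(\log^3N)$ pulses per node. The logarithms arise only because the task lasts long enough for a signal to cross the tree.

## IV. Gradient alignment

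Let $\mathcal A$ be the cosine of the angle between $\Delta\vec w$ and $-\vec\nabla_wC$, with $\mathcal A=0$ if $\Delta\vec w=0$. Write $\nu=2\varepsilon\beta E\Theta T$ for the error in Eq. (11). Whenever $|\vec\nabla_wC|>\nu$,

$$
\mathcal A\ge\sqrt{1-\nu^2/|\vec\nabla_wC|^2}. \tag{16}
$$

This bound holds at each update and for any duration, whereas the PAR condition asks only for positivity on average.

It also guarantees that training makes progress. Suppose $C\ge0$, the gradient is Lipschitz in $\vec w$ with constant at most $1/\alpha$, and the hypotheses of Theorem 2 hold uniformly during training. Each update then changes the cost by at most

$$
\vec\nabla_wC\cdot\Delta\vec w+\frac{|\Delta\vec w|^2}{2\alpha}
=\frac\alpha2\Big(\big|\Delta\vec w/\alpha+\vec\nabla_wC\big|^2-|\vec\nabla_wC|^2\Big).
$$

Summing over $k$ updates gives

$$
\min_{0\le i<k}|\vec\nabla_wC(\vec w_i)|^2\le\frac{2C(\vec w_0)}{\alpha k}+\nu^2. \tag{17}
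$$

This is the usual guarantee for gradient descent, with a floor that vanishes as $\eta,\tau\to0$.

The pulses act across each edge in both directions, and some such action is indispensable. Call a process *downstream* if each hidden node $a$, together with the tunable DOFs in $F_a$, responds only to:

- the histories of $x_a$ and of the nodes that enter $F_a$;
- random numbers, possibly shared, that are independent of the couplings;
- messages from the supervisor.

The forward supervisor of Ref. [8] defines a downstream process. So does node perturbation with a broadcast reward [23].

**Theorem 4 (downstream processes do not scale).** *Draw the signs in Eq. (14) independently and uniformly. Suppose a downstream process sends at most $Q$ bits in total from the supervisor to the hidden nodes and tunable DOFs. Then, for any number of runs and whatever the supervisor knows,*

$$
\mathbb E\,\mathcal A\le\sqrt{\frac{4Q\ln2}{N+1}}. \tag{18}
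$$

The proof is in Appendix D. A fixed positive alignment thus requires the supervisor to send $\Omega(N)$ bits. On the same trees, the echo protocol approaches $\mathcal A=1$ with a supervisor who sends nothing to the hidden nodes.

## V. Discussion

We have shown that a network with no symmetry can generate the clamped trajectory needed for its own gradient descent. The impossibility asserted in Ref. [8] holds for downstream processes, where Theorem 4 makes it quantitative. It fails once nodes can replay their own histories and undergo fixed pulses with their neighbors. For linear schemes, non-reciprocity then costs exactly a gain of $1+\rho$.

Compared with symmetry-based methods [6,9–11], the echo protocol covers all smooth ODEs, including nonlinear dissipative ones with one-way couplings. In exchange, it replaces one uninterrupted adjoint run by many short ones, and it needs a common clock and a local record. The record can be traded for time. Rerunning the free dynamics before each segment needs only a constant number of registers per node. Checkpointing [22] needs $O(\log(T/h))$ registers and a slowdown of the same order. Neither cost depends on $N$.

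Several limits remain. We assumed instantaneous, exact pulses and reproducible free dynamics, and real pulse errors would accumulate over a run. The constants in Eq. (9) are worst-case bounds that grow quickly with $Z$. Theorem 3 concerns linear schemes and does not constrain processes that estimate the couplings. We also make no claim that living systems use such pulses, and PAR supervision may describe them better. Switched analog circuits are a more natural setting, since clocked sign changes and fixed nearest-neighbor sums are standard operations there.

## Appendix A: Construction of the pulse cycle

*The schedule.* Greedily color the nodes with at most $Z+1$ colors so that neighbors differ. Call two distinct edges *close* if they share a node or are joined by a third edge. An edge is close to at most $2Z(Z-1)$ others. We can therefore color the edges with at most $2Z(Z-1)+1$ colors so that close edges differ.

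For any $q\ge1$, there is a Sylvester–Hadamard matrix whose order exceeds $q$ and is at most $2q$. Its nonconstant columns have entries $\pm1$, have zero mean, and are mutually orthogonal. Take one such matrix for the node colors and one for the edge colors, and assign each color its own nonconstant column.

A row of the first matrix now specifies all the $D_a$, and a row of the second specifies all the $\xi_{ab}$. We use one pulse for each pair of rows, so that

$$
m\le2(Z+1)\cdot2[2Z(Z-1)+1]\le8Z^2(Z+1).
$$

In the uniform average $\langle\cdot\rangle$ over this list:

- the node signs are independent of the edge signs;
- for $a\sim b$, each of the four values of $(D_a,D_b)$ has frequency $1/4$;
- every edge sign has zero mean, and the signs of close edges are uncorrelated.

*Proof of Eq. (5).* Write $M=D+\Xi$ with $D=\operatorname{diag}(D_a)$. Here $\Xi_{ba}=2\xi_{ab}$ if $a\sim b$, $D_a=+1$ and $D_b=-1$, and $\Xi_{ba}=0$ otherwise. Terms linear in $\Xi$ average to zero, so

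$$
\langle MXM\rangle=\langle DXD\rangle+\langle\Xi X\Xi\rangle .
$$

Because $X$ lives on $G$, the first term is the diagonal part of $X$. For the second, write

$$
(\Xi X\Xi)_{ba}=\sum_{a',b'}\Xi_{ba'}X_{a'b'}\Xi_{b'a}.
$$

A nonzero summand requires $D_a=D_{a'}=+1$ and $D_b=D_{b'}=-1$. Hence $a'\ne b'$, and so $a'\sim b'$. The edges $\{b,a'\}$ and $\{b',a\}$ are therefore close or equal.

If they are close, the average over edge signs vanishes. If they are equal, the node signs force $a'=a$ and $b'=b$, and the summand is $4X_{ab}$. This happens with frequency $1/4$ if $a\sim b$, and never otherwise. Thus $\langle\Xi X\Xi\rangle$ is the off-diagonal part of $X^{\mathsf T}$.

*Proof of Eq. (6).* In the same way, $\langle M^{\mathsf T}M\rangle=I+\langle\Xi^{\mathsf T}\Xi\rangle$. Off-diagonal entries of $\Xi^{\mathsf T}\Xi$ involve pairs of distinct edges that share a node, so they average to zero. The $a$th diagonal entry averages to $Z_a\cdot4\cdot\frac14=Z_a$. The calculation for $MM^{\mathsf T}$ is identical. ∎

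## Appendix B: Error of the echo protocol

Put $R=E\Theta$ and $\gamma=\mu^2\Lambda\tau$. By (H2) and (H3), $|\vec r|\le R$. The conditions $\varepsilon\le1$, $\Lambda\Theta\ge1$ and $\mu\ge3$ give

$$
\gamma\le\tfrac1{45},\qquad\Lambda\tau\le\tfrac{\gamma}{9},\qquad\mu^3\eta R\le\tfrac{\ell}{5},\qquad E\le\Lambda R. \tag{B1}
$$

*One cycle.* Let $\Psi_j$ be the composition of the $m$ steps (7) leading from $t_{j+1}$ to $t_j$, before the nudge. Let $S_j=S(t_{j+1},t_j)$. We claim that for $|\vec\delta|\le2\eta R$,

$$
\big|\Psi_j(\vec\delta)-S_j^{\mathsf T}\vec\delta\big|\le2\gamma^2|\vec\delta|+\mu^3\frac{\Lambda\tau}{\ell}|\vec\delta|^2. \tag{B2}
$$

Let $s\in[0,\tau]$ be the laboratory time elapsed in the cycle. At time $s$, let $t\in[t_j,t_{j+1}]$ be the trajectory time being replayed, $M$ the pulse of the current segment, and $\vec y$ the state of the network. Define $\vec v(s)=M[\vec y-\vec x^F(t)]$.

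Because $M^2=I$, Eq. (7) shows that $\vec v$ is continuous from one segment to the next, with $\vec v(0)=\vec\delta$ and $\vec v(\tau)=\Psi_j(\vec\delta)$. Within a segment,

$$
\frac{d\vec v}{ds}=M\big[\vec F(\vec x^F(t)+M\vec v,\vec w,t)-\vec F(\vec x^F(t),\vec w,t)\big].
$$

As long as $\mu|\vec v|\le\ell$, (H1) gives $|d\vec v/ds|\le\mu^2\Lambda|\vec v|$. Grönwall's inequality then yields

$$
|\vec v|\le e^\gamma|\vec\delta|,\qquad|\vec v-\vec\delta|\le(e^\gamma-1)|\vec\delta|.
$$

By (B1), $2\mu e^\gamma\eta R<\ell$, so these bounds hold throughout the cycle. Now expand

$$
\frac{d\vec v}{ds}=MJ(t_j)M\vec\delta+M[J(t)-J(t_j)]M\vec\delta+MJ(t)M(\vec v-\vec\delta)+M\vec q,
$$

where the Taylor remainder satisfies $|\vec q|\le(\Lambda/2\ell)\mu^2|\vec v|^2$.

By Theorem 1, the first term integrates over the cycle to exactly $\tau J(t_j)^{\mathsf T}\vec\delta$. The integrals of the other three terms are bounded, respectively, by

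$$
\mu^2\Lambda^2\tau^2|\vec\delta|\le\tfrac19\gamma^2|\vec\delta|,\qquad
\gamma(e^\gamma-1)|\vec\delta|\le1.02\,\gamma^2|\vec\delta|,\qquad
\tfrac12e^{2\gamma}\mu^3\frac{\Lambda\tau}{\ell}|\vec\delta|^2 .
$$

Finally,

$$
S_j-I-\tau J(t_j)=\int_{t_j}^{t_{j+1}}dt\,\Big\{J(t)-J(t_j)+J(t)[S(t,t_j)-I]\Big\}
$$

has norm at most $2\Lambda^2\tau^2\le\frac2{81}\gamma^2$. Adding these bounds proves (B2).

*Accumulation over cycles.* Let $\vec z_j=-\vec\delta(t_j)/\eta$, evaluated after the nudge, and let $\vec r_j=\vec r(t_j)$. Then $\vec z_n=\vec r_n=0$, and

$$
\vec z_j=-\eta^{-1}\Psi_j(-\eta\vec z_{j+1})+\tau\vec e(t_j),\qquad
\vec r_j=S_j^{\mathsf T}\vec r_{j+1}+\int_{t_j}^{t_{j+1}}dt\,S(t,t_j)^{\mathsf T}\vec e(t).
$$

By (H1) and (H2), the last integral differs from $\tau\vec e(t_j)$ by at most $2\Lambda E\tau^2$.

Write $\vec u_j=\vec z_j-\vec r_j$, and define $\vec f_j$ by $\vec u_j=S_j^{\mathsf T}\vec u_{j+1}+\vec f_j$. If $|\vec z_{j+1}|\le2R$, then (B1) and (B2) give

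$$
|\vec f_j|\le\Lambda\tau R\left(4\mu^4\Lambda\tau+4\mu^3\frac{\eta R}{\ell}+2\Lambda\tau\right)\le0.82\,\frac{\varepsilon R\tau}{\Theta}. \tag{B3}
$$

The recursion has the solution $\vec u_j=\sum_{l=j}^{n-1}S(t_l,t_j)^{\mathsf T}\vec f_l$. For $t\in[t_l,t_{l+1}]$, we have $S(t_l,t_j)=S(t,t_l)^{-1}S(t,t_j)$ and $\|S(t,t_l)^{-1}\|\le e^{\Lambda\tau}$. Hence (H3) implies

$$
\tau\sum_{l=j}^{n-1}\|S(t_l,t_j)\|\le e^{\Lambda\tau}\Theta. \tag{B4}
$$

We now use downward induction on $j$. Suppose $|\vec z_l|\le2R$ for all $l>j$. Then (B3) and (B4) give

$$
|\vec u_j|\le0.82\,e^{\Lambda\tau}\varepsilon R\le\varepsilon R .
$$

It follows that $|\vec z_j|\le2R$, which closes the induction and proves Eq. (10).

*The update.* Equation (8) reads $-\Delta\vec w/\alpha=\tau\sum_jB(t_j)^{\mathsf T}\vec z_j$. Replacing $\vec z_j$ by $\vec r_j$ changes this sum by at most $\varepsilon\beta RT$, and leaves a Riemann sum for Eq. (2).

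Since $|\dot{\vec r}|\le\Lambda R+E\le2\Lambda R$, the integrand $B^{\mathsf T}\vec r$ is Lipschitz with constant $3\Lambda\beta R$. The Riemann sum therefore errs by at most $\frac32\Lambda\tau\,\beta RT\le\varepsilon\beta RT$. This proves Eq. (11). ∎

## Appendix C: The optimal gain

Write $a\simeq b$ if $a=b$ or $a\sim b$. Let $\vec\pi$ be the positive unit Perron vector of $G$, so that $\sum_{b\simeq a}\pi_b=(1+\rho)\pi_a$.

*Lower bound.* For $a\simeq b$, let $X$ have a single unit entry at $(a,b)$. The $(b,a)$ entry of $\mathcal L(X)=X^{\mathsf T}$ reads

$$
\sum_kp_k(V_k)_{ba}(U_k)_{ba}=1.
$$

Multiply by $\pi_a\pi_b$, sum over ordered pairs $a\simeq b$, and apply the Cauchy–Schwarz inequality:

$$
\begin{aligned}
1+\rho&=\sum_k\sum_{a\simeq b}p_k\,[\pi_b(V_k)_{ba}]\,[\pi_a(U_k)_{ba}]\\
&\le\Big[\sum_b\pi_b^2\sum_kp_k(V_kV_k^{\mathsf T})_{bb}\Big]^{1/2}\Big[\sum_a\pi_a^2\sum_kp_k(U_k^{\mathsf T}U_k)_{aa}\Big]^{1/2}\le\Gamma .
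\end{aligned}
$$

*Attainment.* Give each *ordered* pair $b\simeq a$ an independent uniform sign $\chi_{ba}$, and set

$$
U_{ba}=\chi_{ba}\sqrt{\pi_b/\pi_a},\qquad V_{ba}=\chi_{ba}\sqrt{\pi_a/\pi_b},
$$

with all other entries zero. In the average of $(VXU)_{ba}=\sum_{a',b'}V_{ba'}X_{a'b'}U_{b'a}$, only the term with $a'=a$ and $b'=b$ survives. Hence $\langle VXU\rangle=X^{\mathsf T}$ for every $X$ living on $G$. The eigenvector equation gives $\langle U^{\mathsf T}U\rangle=\langle VV^{\mathsf T}\rangle=(1+\rho)I$, so $\Gamma=1+\rho$.

For the pulses of Theorem 1, Eq. (6) gives $\Gamma=1+Z$, and $\rho=Z$ on a regular graph. ∎

On the complete graph, the value $\Gamma=N$ agrees with the classical completely bounded norm of the transpose map [24].

## Appendix D: Downstream processes on a tree

Each path product $\sigma_b$ contains the sign $\zeta_b$ of its own leaf, which appears in no other path. The $L$ signs $\sigma_b$ are therefore independent and uniform.

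Condition on all random numbers used by the process. No other node enters the dynamics of a leaf, so the leaf histories, and hence $\Delta\vec w$, are functions of the supervisor's messages alone. The normalized update is thus one of at most $2^Q$ vectors $\hat u_k$, each of norm at most one. This list does not depend on $\vec\sigma$. By Eq. (15),

$$
\mathcal A\le L^{-1/2}\max_k\,\hat u_k\cdot\vec\sigma .
$$

For $\theta>0$, we have $\mathbb E\,e^{\theta\hat u_k\cdot\vec\sigma}=\prod_b\cosh(\theta\hat u_{kb})\le e^{\theta^2/2}$. Jensen's inequality then gives

$$
\mathbb E\max_k\hat u_k\cdot\vec\sigma\le\frac1\theta\ln\sum_k\mathbb E\,e^{\theta\hat u_k\cdot\vec\sigma}\le\frac{Q\ln2}{\theta}+\frac\theta2 .
$$

The infimum over $\theta$ is $\sqrt{2Q\ln2}$. Substituting $L=(N+1)/2$ and averaging over the random numbers proves Eq. (18). ∎

## References

1. B. Scellier and Y. Bengio, Front. Comput. Neurosci. **11**, 24 (2017).
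2. M. Stern, D. Hexner, J. W. Rocks and A. J. Liu, Phys. Rev. X **11**, 021045 (2021).
3. S. Dillavou, M. Stern, A. J. Liu and D. J. Durian, Phys. Rev. Applied **18**, 014040 (2022).
4. V. López-Pastor and F. Marquardt, Phys. Rev. X **13**, 031020 (2023).
5. G. Pourcel and M. Ernoult, arXiv:2506.05259.
6. C. Bösch, Y. Gediz, C. C. Wanjura and H. E. Türeci, *Unifying physical backpropagation*, arXiv:2608.11585.
7. S. Li and X. Mao, *In situ local learning of dynamic network materials*, arXiv:2609.05977.
8. M. Stern, A. G. Frim, R. Candás, A. J. Liu and V. Balasubramanian, *Contrastive learning in tunable dynamical systems*, arXiv:2603.26969.
9. L. J. Fernández-Alcázar, J. Guillamon, K. Joshi and T. Kottos, *Physical adjoint learning in wave systems with asymmetric couplings*, arXiv:2610.34815.
10. C. Li, R. Li, J. Che, C.-Z. Wang and L. Huang, *Symmetry-driven in-situ physical adjoint computing beyond reciprocity*, arXiv:2610.34637.
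11. Z. Li, L. J. Fernández-Alcázar, Z. Lin and T. Kottos, *In-situ adjoint protocols for nonlinear PT-symmetric self-optimizing machines*, arXiv:2608.16056.
12. A. E. Scurria, D. Vanden Abeele, B. M. Mognetti and S. Massar, *Equilibrium propagation for non-conservative systems*, arXiv:2602.03670.
13. A. R. Curtis, M. J. D. Powell and J. K. Reid, J. Inst. Math. Appl. **13**, 117 (1974).
14. M. Akrout, C. Wilson, P. C. Humphreys, T. Lillicrap and D. Tweed, *Deep learning without weight transport*, arXiv:1904.05391.
15. S. Ikemoto, *Reconstructing backpropagation from forward fluctuations in noise-modulated neural networks*, arXiv:2607.26483.
16. E. L. Hahn, Phys. Rev. **80**, 580 (1950).
17. U. Haeberlen and J. S. Waugh, Phys. Rev. **175**, 453 (1968).
18. J. A. Jones and E. Knill, J. Magn. Reson. **141**, 322 (1999).
19. D. W. Leung, I. L. Chuang, F. Yamaguchi and Y. Yamamoto, Phys. Rev. A **61**, 042310 (2000).
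20. P. Wocjan, D. Janzing and T. Beth, Quantum Inf. Comput. **2**, 117 (2002).
21. T. Odake, H. Kristjánsson, A. Soeda and M. Murao, *Higher-order quantum transformations of Hamiltonian dynamics*, arXiv:2303.09788.
22. A. Griewank, Optim. Methods Softw. **1**, 35 (1992).
23. I. R. Fiete and H. S. Seung, Phys. Rev. Lett. **97**, 048104 (2006).
24. J. Tomiyama, Proc. Amer. Math. Soc. **88**, 635 (1983).
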